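# Which extensions of regular logic are conceptually complete?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti, Tarantino and Ye proved that four finitary fragments of geometric logic are conceptually complete, and asked whether any fragment fails to be. We classify the conceptually complete logics among all extensions of regular logic by a set of lex colimits that is stable under slicing. They are exactly regular logic and the $\kappa$-coherent logics, each with or without falsum. Every other such extension, for example the one by reflexive coequalisers, is not even conservatively embedded in geometric logic. We also prove that the $\kappa$-disjunctive logics and the logic of finite colimits are conceptually complete. The main tool is a description of syntactic categories that holds for every set of lex colimits.

## 1. Introduction

Following Di Liberti and Ye [DY1], a *logic* is a class $\mathcal H$ of geometric morphisms. It determines a doctrine $\mathsf T^{\mathcal H}$, a classifying topos $\mathrm{Cl}(A)$ for each small algebra $A$, and syntactic categories $\mathrm{Syn}(\mathcal X)\subseteq\mathcal X$. A bounded logic is *conceptually complete* if $A\simeq\mathrm{Syn}(\mathrm{Cl}\,A)$ for all $A$. This implies a weaker property, that of being *conservatively embedded* in geometric logic. The definitions are recalled in §2.

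### Known results

The notion comes from Makkai's theorem for coherent logic [M]. The best previous result in this framework is due to Di Liberti, Tarantino and Ye [DTY1]. With arguments specific to each case, they prove conceptual completeness of coherent logic, regular logic, finitary disjunctive logic, and essentially algebraic logic with falsum. In [DTY1, §3.6] they leave open:

- the $\kappa$-coherent, $\kappa$-disjunctive and infinitary disjunctive logics;
- the logic of morphisms whose direct image preserves finite colimits;
- whether any logic fails to be conceptually complete.

Their sequel [DTY2] attaches a logic to each doctrine, and uses its conceptual completeness as a hypothesis (Proposition 5.3.9 there). Chen [C] proves a different, set-based reconstruction theorem for countable theories in $\mathcal L_{\omega_1\omega}$.

### New results

A *lex weight* [GL] is a presheaf $W$ on a small category $C$ with finite limits. Let $\Phi$ be a set of lex weights. A left exact (lex) functor $F:\mathcal E\to\mathcal F$ between toposes is *$\Phi$-exact* if it preserves the weighted colimit $W\star M$ for every $W\in\Phi$ and every lex $M:C\to\mathcal E$. Put

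$$\mathcal H_\Phi=\{f: f_*\text{ is }\Phi\text{-exact}\}.$$

Call $\Phi$ *local* if, whenever $F$ is $\Phi$-exact, so is each induced functor $\mathcal E/Y\to\mathcal F/FY$. This says that the connectives can be used with parameters; compare the slicing condition of [DY2]. Preservation of colimits of any set of shapes, and of epimorphic families of any set of sizes, is expressed by a local $\Phi$ (see §2).

Throughout, **$\kappa$ is either $2$ or an infinite regular cardinal**. An *arity* is a set of cardinals of the form $\{\mu:\mu<\kappa\}$ or $\{\mu:0<\mu<\kappa\}$. For an arity $K$, let $\mathcal H_K$ consist of the morphisms whose direct image preserves epimorphic families with size in $K$. Thus $K=\{1\}$ gives regular logic, the finite cardinals give coherent logic, and $\{\mu:\mu<\kappa\}$ gives $\kappa$-coherent logic. Falsum is present exactly when $0\in K$.

**Theorem A.** *Let $\Phi$ be a local set of lex weights such that the direct images in $\mathcal H_\Phi$ preserve epimorphisms. Then $\mathcal H_\Phi$ is bounded, and the following are equivalent:*

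1. *$\mathcal H_\Phi$ is conceptually complete;*
2. *$\mathcal H_\Phi$ is conservatively embedded;*
3. *$\mathcal H_\Phi=\mathcal H_K$ for some arity $K$.*

*Every $\mathcal H_K$ arises from such a $\Phi$.*

Let $\mathcal H_{\kappa\text{-inn}}$ consist of the morphisms whose direct image preserves coproducts of fewer than $\kappa$ objects. Let $\mathcal H_{\mathrm{inn}}$ consist of those whose direct image preserves all small coproducts.

**Theorem B.**

1. *Each $\mathcal H_{\kappa\text{-inn}}$ is bounded and conceptually complete.*
2. *The doctrine of the unbounded logic $\mathcal H_{\mathrm{inn}}$ is the free completion under small coproducts, as conjectured in [DY1, DTY1].*
3. *The logic of finite colimits equals $\omega_1$-coherent logic. Hence it is conceptually complete.*

The four cases of [DTY1] are $K=\{1\}$ and $K=\{\mu:\mu<\omega\}$ in Theorem A, and $\kappa=2,\omega$ in Theorem B(1). Part (3) corrects [DTY1, Example 3.6.3], where the logic of finite colimits is described as a new logic.

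**Theorem C.** *Require direct images to preserve one of the following:*

1. *reflexive coequalisers;*
2. *colimits of $\omega$-chains;*
3. *finite coproducts, epimorphisms, and colimits of $\omega_1$-chains.*

*Each resulting logic is bounded, but is neither conceptually complete nor conservatively embedded.*

All three theorems rest on Theorem 3.4, which computes syntactic categories for arbitrary $\Phi$. In §7 we add a four-element counterexample outside the class of logics $\mathcal H_\Phi$, and we characterise the coadjoint retracts of classifying toposes.

The classification needs both hypotheses of Theorem A in its proof. We do not classify non-local logics or logics without images.

## 2. Preliminaries

Toposes are Grothendieck toposes, and 2-cells are transformations between inverse images. Families are set-indexed, full subcategories are replete, and "small" means essentially small. We write $\widehat C$ for presheaves and $y$ for the Yoneda embedding. The set $\mathrm{el}\,W$ of elements of a presheaf is preordered by

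$$(c,w)\le(d,w')\iff w=w'\cdot u\text{ for some }u:c\to d.$$

A topos $\mathcal X$ is *formally in* $\mathcal H$ if the right Kan extension $r=\mathrm{ran}_f x$ exists in the 2-category of toposes for all $f:\mathcal E\to\mathcal F$ in $\mathcal H$ and all $x:\mathcal E\to\mathcal X$. Its counit transposes to

$$\sigma:r^*\Rightarrow f_*x^*.$$

Right Kan extension into the object classifier computes $f_*$ [DY1, §1.3]. So the syntactic category $\mathrm{Syn}(\mathcal X)$ is the full subcategory of those $X$ for which $\sigma_X$ is invertible for all $f$ and $x$. It is closed under finite limits. The logic is *bounded* if all these categories are small.

We use the following facts and definitions from [DTY1, §1.1, Propositions 2.1.1 and 2.2.2, Corollary 2.2.3, §4]. In (F2)–(F4) the logic is bounded.

**(F1)** For $C$ small and lex, $\widehat C$ is formally in every logic. If $x^*=-\star M$, then $r^*=-\star f_*M$. Thus $\mathsf T(C):=\mathrm{Syn}(\widehat C)$ consists of the $W$ for which all the maps $W\star f_*M\to f_*(W\star M)$ are invertible.

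**(F2)** A small algebra is a small lex category $A$ for which $y:A\to\mathsf T(A)$ has a lex left adjoint $\alpha$. Its classifying topos is $\mathrm{Cl}(A)=\mathrm{Sh}(A,J_A)$, where $J_A$ is the least topology inverting all units $W\to y\alpha W$. This topology is subcanonical, $\mathrm{Cl}(A)$ is formally in $\mathcal H$, and $A\subseteq\mathrm{Syn}(\mathrm{Cl}\,A)$.

**(F3)** If $\mathcal X$ is formally in $\mathcal H$, then $B=\mathrm{Syn}(\mathcal X)$ is an algebra with $\alpha W=W\star\iota$, where $\iota:B\to\mathcal X$ is the inclusion. There is a morphism $p:\mathcal X\to\mathrm{Cl}(B)$ with $p^*y\cong\iota$. It preserves the right Kan extensions along $\mathcal H$, so $p^*$ maps $\mathrm{Syn}(\mathrm{Cl}\,B)$ into $\mathrm{Syn}(\mathcal X)$.

**(F4)** The logic is conceptually complete if and only if $A=\mathrm{Syn}(\mathrm{Cl}\,A)$ for every small algebra $A$. It is conservatively embedded if $p$ is a surjection whenever $\mathcal X=\mathrm{Cl}(A)$. The first property implies the second.

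**Lemma 2.1.** *Let $A$ be a small algebra.*

1. *The sieves generated by the families $\{c\to\alpha W\}_{(c,w)\in\mathrm{el}\,W}$, for $W\in\mathsf T(A)$, are stable under pullback and generate $J_A$.*
2. *Suppose $\mathcal H=\mathcal H_\Phi$. If $W\in\Phi$ and $M:C\to A$ is lex, then $W\star M$, computed in $\mathrm{Cl}(A)$, lies in $A$.*

*Proof.* (1) These sieves are the images of the units, so they are $J_A$-covering. For $d\to\alpha W$, the presheaf $W'=W\times_{y\alpha W}yd$ lies in $\mathsf T(A)$ and $\alpha W'\cong d$. This gives stability.

In the topology that the sieves generate, each unit is locally surjective. If $w,w'\in W(c)$ have the same image under the unit, their equaliser $W''\subseteq yc$ lies in $\mathsf T(A)$ and $\alpha W''\cong c$. So $W''$ is a covering sieve, and the unit is locally injective.

(2) Put $W'=W\star yM\in\widehat A$. Since $W'\star N\cong W\star NM$ for all $N$, (F1) gives $W'\in\mathsf T(A)$. The sheafification of $W'$ is both the required colimit and $y\alpha W'$. ∎

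We use two kinds of weights.

*Colimits of shape $D$.* Take $C$ to be the free lex category on $D$, and $W=\operatorname{colim}_{d\in D}yd$.

*Epimorphic families indexed by $I$.* An $I$-ary congruence, as in Shulman [S], consists of objects $c_i$ and relations $r_{ij}\subseteq c_i\times c_j$ that are jointly reflexive, symmetric and transitive. Take $C$ to be the free lex category on such a congruence, and let $W_I$ be the quotient of $\coprod yc_i$ by $\coprod yr_{ij}$. In a topos, every epimorphic family is the quotient of its kernel congruence. So a lex functor between toposes preserves the colimits $W_I\star M$ exactly when it preserves $I$-indexed epimorphic families.

Any set of weights of these two kinds is local, because $\mathcal E/Y\to\mathcal E$ preserves and reflects colimits and epimorphic families. In particular $\mathcal H_K=\mathcal H_{\Phi_K}$ for the local set $\Phi_K=\{W_\mu:\mu\in K\}$.

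## 3. Covers and definability

In this section $\Phi$ is any set of lex weights. Let $\Phi^+$ consist of the weights $W\in\Phi$ together with all pullbacks $yc\times_Wyc'$ of two elements of such a $W$. A *basic cover* in a topos $\mathcal X$ is a family

$$\{Mc\to V\star M\}_{(c,v)\in\mathrm{el}\,V},\qquad V\in\Phi^+,\quad M:C\to\mathcal X\text{ lex}.$$

The *$\Phi$-covers* in $\mathcal X$ form the least class of families that contains the basic covers and the identities and is closed under pullback, composition and coarsening. Here $\mathcal V$ is a *coarsening* of $\mathcal U$ if they have the same codomain and each member of $\mathcal U$ factors through a member of $\mathcal V$.

Fix an infinite regular cardinal $\rho$ exceeding the number of arrows in the category of elements of each $V\in\Phi^+$. By induction, every $\Phi$-cover has an epimorphic subfamily of size less than $\rho$. Also by induction, inverse image functors preserve $\Phi$-covers.

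The next lemma is a standard argument, close to the treatment of postulated colimits in [GL].

**Lemma 3.1.** *Let $\sigma:L\Rightarrow R$ be a transformation between lex functors $\mathcal X\to\mathcal F$ of toposes, with $L$ cocontinuous. Suppose that $\sigma$ is invertible on a generating set $\mathcal G$.*

1. *$\sigma_X$ is epic if and only if $R$ sends the family of all maps $a\to X$, with $a\in\mathcal G$, to an epimorphic family.*
2. *$\sigma_X$ is invertible if and only if $\sigma_X$ and all $\sigma_{a\times_Xb}$, with $a,b\in\mathcal G$, are epic.*

*Proof.* The family $\{La\to LX\}$ is epimorphic, which gives (1). The forward direction of (2) follows from left exactness.

Conversely, the kernel pair $LX\times_{RX}LX$ is covered by the objects $La\times_{RX}Lb\cong R(a\times_Xb)$. By hypothesis each of these is covered by $L(a\times_Xb)=La\times_{LX}Lb$. So the two projections of the kernel pair agree. Hence $\sigma_X$ is monic as well as epic. ∎

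**Lemma 3.2.** *A lex functor $F$ between toposes preserves a given colimit $W\star M$, with $W\in\Phi$, if and only if it sends the basic covers of $W\star M$ and of all $(yc\times_Wyc')\star M$ to epimorphic families. Hence $F$ is $\Phi$-exact if and only if it sends basic covers, equivalently all $\Phi$-covers, to epimorphic families.*

*Proof.* Apply Lemma 3.1 on $\widehat C$, with $L=-\star FM$, $R=F(-\star M)$, and $\mathcal G$ the representables. For the last clause, the families that $F$ sends to epimorphic families are closed under pullback, composition and coarsening. ∎

The next construction replaces the case-by-case test morphisms of [DTY1]. It is an analogue of the familiar flat embedding of a locale into the spectrum of its lattice of opens.

**Proposition 3.3.** *Let $X$ be an object of a topos $\mathcal X$. There is an embedding $e:\mathcal X\to\mathcal Y$ in $\mathcal H_\Phi$ with the following property: if $e_*$ sends a family with codomain $X$ to an epimorphic family, then that family is a $\Phi$-cover.*

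*Proof.* Choose a regular cardinal $\lambda\ge\rho$ such that $\mathcal X$ is locally $\lambda$-presentable and its category $B$ of $\lambda$-presentable objects satisfies:

- (i) $B$ contains $X$ and is closed under finite limits;
- (ii) $V\star M\in B$ for all $V\in\Phi^+$ and all lex $M:C\to B$;
- (iii) for each domain $C$ of a weight in $\Phi$, every lex functor $C\to\mathcal X$ is a $\lambda$-filtered colimit of lex functors $C\to B$.

Such a $\lambda$ exists by the uniformisation theorem [AR, 2.19]: for any set of accessible functors, there are arbitrarily large regular $\lambda$ for which they are all $\lambda$-accessible and preserve $\lambda$-presentable objects. Apply it to the pullback functor on cospans in $\mathcal X$, and to the evaluation functors on the locally presentable categories $\mathrm{Lex}(C,\mathcal X)$. For large $\lambda$ this gives (i) and (iii). Condition (ii) follows from $\lambda\ge\rho$.

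Let $J$ consist of the sieves in $B$ that are $\Phi$-covers in $\mathcal X$. By (i), this is a Grothendieck topology. Its covers are epimorphic in $\mathcal X$, and $B$ generates $\mathcal X$. By the comparison lemma there is therefore an embedding

$$e:\mathcal X\to\mathrm{Sh}(B,J),\qquad e_*Z=\mathcal X(-,Z)|_B.$$

Let $W\in\Phi$ and let $M:C\to B$ be lex. By (ii), the associated basic covers lie in $B$, and they generate $J$-covering sieves. By Lemma 3.2, the map $W\star e_*M\to e_*(W\star M)$ is invertible. The functor $e_*$ preserves $\lambda$-filtered colimits, so by (iii) the same holds for every lex $M:C\to\mathcal X$. Thus $e\in\mathcal H_\Phi$.

Finally, suppose that $\{e_*X_i\to e_*X\}$ is epimorphic. Since $e_*X=yX$, the maps $b\to X$ in $B$ that factor through some $X_i$ form a $J$-covering sieve. The family $\{X_i\to X\}$ is a coarsening of this sieve, so it is a $\Phi$-cover. ∎

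Call an object *$\Phi$-compact* if every epimorphic family onto it is a $\Phi$-cover.

**Theorem 3.4.**

1. *Let $\mathcal X$ be formally in a logic $\mathcal H$ that contains every member of $\mathcal H_\Phi$ with domain $\mathcal X$. Then every object of $\mathrm{Syn}^{\mathcal H}(\mathcal X)$ is $\Phi$-compact.*
2. *Every logic containing $\mathcal H_\Phi$ is bounded.*
3. *Let $\mathcal X$ be formally in $\mathcal H_\Phi$, and let $\mathcal G\subseteq\mathrm{Syn}(\mathcal X)$ generate $\mathcal X$. Then $X\in\mathrm{Syn}(\mathcal X)$ if and only if $X$ and all $a\times_Xb$, with $a,b\in\mathcal G$, are $\Phi$-compact.*

*Proof.* (1) Let $X$ be in the syntactic category. Take $e$ from Proposition 3.3 and put $r=\mathrm{ran}_e\mathrm{id}$. If $\{X_i\to X\}$ is epimorphic, so is $\{r^*X_i\to r^*X\}$. The map $\sigma_X:r^*X\to e_*X$ is invertible, so $\{e_*X_i\to e_*X\}$ is epimorphic by naturality. Hence the original family is a $\Phi$-cover.

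(2) Fix a generating set of $\mathcal X$. A $\Phi$-compact object is a quotient of a coproduct of fewer than $\rho$ generators. Up to isomorphism there is only a set of such objects.

(3) The forward direction follows from (1) and closure under finite limits. Conversely, each $f_*x^*$ is $\Phi$-exact, so it sends $\Phi$-covers to epimorphic families. Now apply Lemma 3.1. ∎

Part (3) applies to every $\widehat C$ and every $\mathrm{Cl}(A)$. It therefore describes both the doctrine of $\mathcal H_\Phi$ and the syntactic categories of its classifying toposes.

## 4. The conceptually complete logics

**Proposition 4.1.** *Let $\mathcal H$ be $\mathcal H_K$, $\mathcal H_{\kappa\text{-inn}}$ or $\mathcal H_{\mathrm{inn}}$, and let $\mathcal X$ be formally in $\mathcal H$. Let $A\subseteq\mathrm{Syn}(\mathcal X)$ be a full subcategory that contains a generating set of $\mathcal X$ and is closed under finite limits. Suppose that $A$ is also closed under, respectively, quotients of congruences with size in $K$, coproducts of fewer than $\kappa$ objects, or small coproducts. Then $A=\mathrm{Syn}(\mathcal X)$.*

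*Proof.* Let $X\in\mathrm{Syn}(\mathcal X)$.

*The case $\mathcal H_K$.* The pullbacks $yc\times_{W_I}yc'$ are representable. So each basic cover for $\Phi_K$ has an epimorphic subfamily with size in $K$. This property survives pullback, composition and coarsening. By Theorem 3.4(1), every object of $\mathrm{Syn}(\mathcal X)$ is therefore covered by a family of objects of $A$ with size in $K$.

Choose such a family $\{a_i\to X\}$. Suppose first that $X$ is a subobject of some $a\in A$. Then the kernel congruence $a_i\times_Xa_j=a_i\times_aa_j$ lies in $A$, so its quotient $X$ does too. In general, $a_i\times_Xa_j$ lies in $\mathrm{Syn}(\mathcal X)$ and is a subobject of $a_i\times a_j$. It lies in $A$ by the first case, and again $X\in A$.

*The case $\mathcal H_{\kappa\text{-inn}}$.* Take the weights for discrete shapes of size less than $\kappa$. Each $V\in\Phi^+$ is a coproduct of fewer than $\kappa$ representables. By induction, every $\Phi$-cover is a coarsening of a coproduct decomposition with fewer than $\kappa$ summands.

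By Theorem 3.4(1), there is such a decomposition $X=\coprod X_i$ in which each inclusion factors as $X_i\to a_i\to X$ with $a_i\in A$. Thus $X$ is a retract of $\coprod a_i\in A$. Since $A$ is closed under equalisers, $X\in A$.

*The case $\mathcal H_{\mathrm{inn}}$.* Choose an infinite regular $\lambda$ for which $\mathcal X$ is locally $\lambda$-presentable and condition (i) of Proposition 3.3 holds. Let $\Phi$ express coproducts of fewer than $\lambda$ objects. Conditions (ii) and (iii) hold for this same $\lambda$. Indeed, $B$ is closed under these coproducts, and every family of objects is a $\lambda$-filtered colimit of families in $B$, indexed by the product of the canonical diagrams.

The construction of $e$ used only (i)–(iii). The resulting $e_*$ preserves $\lambda$-small coproducts and $\lambda$-filtered colimits, so $e\in\mathcal H_{\mathrm{inn}}$. The proof of Theorem 3.4(1) shows that $X$ is $\Phi$-compact. We finish as in the previous case. ∎

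Apply Proposition 4.1 to $\mathcal X=\mathrm{Cl}(A)$, using Lemma 2.1(2). By (F4), the logics $\mathcal H_K$ and $\mathcal H_{\kappa\text{-inn}}$ are conceptually complete. This proves the implication (3)$\Rightarrow$(1) of Theorem A, and Theorem B(1).

For Theorem B(2), take $\mathcal X=\widehat C$ and let $A$ consist of the coproducts of representables. This subcategory is closed under finite limits and coproducts, and it lies in $\mathrm{Syn}(\widehat C)$ by (F1). Proposition 4.1 gives $\mathsf T(C)=A$.

*Proof of Theorem B(3).* Freyd [F] proved that $1\xrightarrow{0}N\xrightarrow{s}N$ is a natural numbers object in a topos if and only if $[0,s]:1+N\to N$ is invertible and the coequaliser of $s$ and $\mathrm{id}_N$ is $1$. So if $f_*$ preserves finite colimits, it preserves the natural numbers object. The numerals then exhibit $f_*N$ as $\coprod_{n<\omega}1$.

Given objects $X_n$, consider the map $f_*(\coprod X_n)\to f_*N$. Its fibre over $n$ is $f_*X_n$, by left exactness. Hence $f_*(\coprod X_n)\cong\coprod f_*X_n$. Since $f_*$ also preserves epimorphisms, $f$ belongs to $\omega_1$-coherent logic.

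The converse is noted in [DTY1, Example 3.6.3]: coequalisers are built from finite limits, images, countable unions and quotients of equivalence relations. ∎

## 5. An obstruction to conceptual completeness

Put $\bar\kappa=\max(\kappa,\omega)$. A preorder has *calibre $\kappa$* if, for every family $(s_\xi)_{\xi<\kappa}$ in it, some element lies above $s_\xi$ for $\kappa$ many $\xi$. Calibre $2$ means that any two elements have an upper bound.

**Theorem 5.1.** *Let $\Phi$ be a set of lex weights. Suppose that:*

- *(a) $\mathrm{el}\,V$ has calibre $\kappa$ for every $V\in\Phi^+$;*
- *(b) there is a preorder $\Lambda$, with no cofinal subset of size less than $\bar\kappa$, such that the direct images in $\mathcal H_\Phi$ preserve joins of monotone $\Lambda$-indexed families of subterminal objects.*

*Then $\mathcal H_\Phi$ is not conservatively embedded.*

We assume (a) and (b) for the rest of this section.

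**Lemma 5.2.** *Let $\{Z_k\to Z\}$ be a $\Phi$-cover in a topos. For $\xi<\kappa$, let $q_\xi$ be a point and let $t_\xi\in q_\xi^*Z$. Then there is a $k$ such that $t_\xi$ lifts to $q_\xi^*Z_k$ for $\kappa$ many $\xi$.*

*Proof.* For a basic cover, each $t_\xi$ lifts to the member indexed by some $v_\xi\in\mathrm{el}\,V$. Take an upper bound of $\kappa$ many $v_\xi$. The property is clearly preserved by pullback and coarsening. For a composite cover, apply it twice. ∎

By Theorem 3.4(1), the elements of any $W\in\mathsf T(C)$ form a $\Phi$-cover of $W$ in $\widehat C$. Applying Lemma 5.2 to the evaluation points gives

$$\mathrm{el}\,W\text{ has calibre }\kappa\text{ for every }W\in\mathsf T(C).\tag{5.1}$$

### A propositional theory

Let $I=\Lambda\times\Lambda$. Let $\mathbb L$ be the frame with generators $a_i$, $b_{i,n}$, $c_{i,n,m}$, for $i\in I$ and $n,m\in\Lambda$, and the following relations:

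- (R1) $b_{i,n}$ is monotone in $n$, and $a_i=\bigvee_n b_{i,n}$;
- (R2) $c_{i,n,m}$ is monotone in $m$, and $b_{i,n}=\bigvee_m c_{i,n,m}$;
- (R3) $c_{i,n,m}\le a_{(n,m)}$.

This is a two-level variant of the order relations in Johnstone's non-sober dcpo [J]. That dcpo is used for a related reconstruction problem in [HGJX].

For $E\subseteq I$ write $a_E=\bigvee_{i\in E}a_i$. Call $Y\in\mathbb L$ *narrow* if $Y\le a_E$ for some $E$ with $|E|<\kappa$.

For a finite set $F$ of triples $(i,n,m)$, let $U_F$ be the meet of the corresponding $c_{i,n,m}$. Every element of $\mathbb L$ is a join of elements $U_F$. Let $I_F$ and $N_F$ be the sets of first and second coordinates of the triples in $F$.

Say that $E$ *blocks* $F$ if some $(i,n,m)\in F$ has either $i\in E$, or $(n,m')\in E$ for some $m'\ge m$. In that case the relations give $U_F\le a_E$.

**Lemma 5.3.** *Let $E\subseteq I$ and $N\subseteq\Lambda$ have size less than $\bar\kappa$, and suppose that $E$ does not block $F$. Then $\mathbb L$ has a point $q\in U_F$ such that:*

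- *$q\in a_i$ if and only if $i\notin E$;*
- *if $n\in N$ and $q\in b_{i,n}$, then $i\in I_F$.*

*Proof.* Assign truth values as follows:

- $a_i$ is true iff $i\notin E$;
- $b_{i,n}$ is true iff $i\notin E$, and either $i\in I_F$ or $n\notin{\downarrow}N$;
- $c_{i,n,m}$ is true iff $b_{i,n}$ is true and no $m'\ge m$ has $(n,m')\in E$.

The monotonicity conditions and (R3) are immediate. The join in (R1) holds because $N$ is not cofinal. The join in (R2) holds because $\{m':(n,m')\in E\}$ is not cofinal. Since $E$ does not block $F$, the point lies in $U_F$. ∎

Consequently, for $|E|<\bar\kappa$, we have $U_F\le a_E$ if and only if $E$ blocks $F$. Taking $F=\varnothing$, and noting that $|I|\ge\bar\kappa$, we also see that $a_I$ is not narrow.

**Lemma 5.4.** *Let $(Y_s)_{s\in S}$ be a monotone family of narrow elements, indexed by a preorder of calibre $\kappa$. Suppose that $Y=\bigvee_sY_s$ is the support of a $\Phi$-compact object $Z$ of $\mathrm{Sh}(\mathbb L)$. Then $Y$ is narrow.*

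*Proof.* If $Y\le\bigvee_kO_k$, then $\{Z\times O_k\to Z\}$ is epimorphic, hence a $\Phi$-cover. So Lemma 5.2 gives:

> $(*)$ If $Y\le\bigvee_kO_k$ and $(q_\xi)_{\xi<\kappa}$ are points of $Y$, then some $O_k$ contains $q_\xi$ for $\kappa$ many $\xi$.

Let $\mathscr F$ be the set of $F$ such that $U_F\le Y_s$ for some $s$. Then $Y=\bigvee_{F\in\mathscr F}U_F$. The *trace* of $F$ is the finite subset $I_F\sqcup N_F$ of $I\sqcup\Lambda$.

*Step 1. There are $E\subseteq I$ and $N\subseteq\Lambda$, of size less than $\bar\kappa$, with*

$$Y\le a_E\vee\bigvee_{i\in I,\ n\in N}b_{i,n}.\tag{5.2}$$

For a given $s$, choose $D\subseteq I$ with $|D|<\kappa$ and $Y_s\le a_D$. If $U_F\le Y_s$, then $D$ blocks $F$. So the trace of $F$ meets $D\sqcup\pi_1(D)$, where $\pi_1(n,m)=n$. In particular, all members of $\mathscr F$ have nonempty trace.

Suppose $\kappa$ is infinite. Then $\mathscr F$ cannot contain $\kappa$ members with pairwise disjoint traces. Otherwise, by the calibre assumption, $\kappa$ of the corresponding $U_F$ would lie below one $Y_s$, and their traces would all meet one set of size less than $\kappa$.

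Suppose $\kappa=2$. Then $\mathscr F$ cannot contain three members with pairwise disjoint traces. Otherwise all three $U_F$ would lie below one $Y_s$, and their traces would meet one set of size at most two.

In either case, take a maximal subfamily of $\mathscr F$ with pairwise disjoint traces. The union $E\sqcup N$ of its traces has size less than $\bar\kappa$ and meets the trace of every $F\in\mathscr F$. So each such $U_F$ lies below $a_E$ or below some $b_{i,n}$ with $n\in N$. This proves (5.2).

*Step 2. We have $Y\le a_D$ for some $D$ with $|D|<\bar\kappa$.*

Suppose not. Then every $D$ of size less than $\bar\kappa$ fails to block some member of $\mathscr F$. By recursion on $\xi<\kappa$, choose $F_\xi\in\mathscr F$ not blocked by

$$E\cup\bigcup_{\eta<\xi}I_{F_\eta}.$$

The sets $I_{F_\xi}$ are then pairwise disjoint. Apply Lemma 5.3 to $E$, $N$ and $F_\xi$ to obtain points $q_\xi\in Y$. None of them lies in $a_E$. Each $b_{i,n}$ with $n\in N$ contains $q_\xi$ for at most one $\xi$. This contradicts $(*)$ for the cover (5.2).

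For infinite $\kappa$ the proof is complete.

*Step 3. The case $\kappa=2$.*

Choose a finite $D$ of least size with $Y\le a_D$. If $|D|\ge2$, split $D$ into nonempty parts $D_0$ and $D_1$. By minimality, each $D_k$ fails to block some member of $\mathscr F$. Lemma 5.3 gives points $q_k\in Y$ with $q_k\notin a_{D_k}$. Neither $a_{D_0}$ nor $a_{D_1}$ contains both points, contradicting $(*)$. Hence $|D|<2$. ∎

### Proof of Theorem 5.1

*The algebra.* A morphism $\mathcal E\to\mathrm{Sh}(\mathbb L)$ is a family of subterminals of $\mathcal E$ satisfying (R1)–(R3), and 2-cells are pointwise inequalities. By (b), for $f\in\mathcal H_\Phi$ the functor $f_*$ takes such families to such families. It therefore gives a right adjoint to precomposition with $f$. So $\mathrm{Sh}(\mathbb L)$ is formally in $\mathcal H_\Phi$, and all the generators lie in the small algebra

$$A=\mathrm{Syn}(\mathrm{Sh}(\mathbb L)).$$

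Put $\mathcal X=\mathrm{Cl}(A)$ and $B=\mathrm{Syn}(\mathcal X)$. By (F3) we have morphisms

$$\mathrm{Sh}(\mathbb L)\xrightarrow{\ g\ }\mathcal X\xrightarrow{\ p\ }\mathrm{Cl}(B).$$

We show that $p$ is not a surjection.

*An object of $B$.* Let $(u_n)_{n\in\Lambda}$ be a monotone family of subterminals in $A$. By (b) and (F1), the presheaf $\bigcup_nyu_n$ lies in $\mathsf T(A)$. By (F3), $\alpha$ sends it to the join of the $u_n$ in $\mathbb L$. Hence $A\hookrightarrow\mathcal X$ preserves this join. So the generators, now regarded as subterminals of $\mathcal X$, still satisfy (R1)–(R3).

Form the following joins in $\mathcal X$:

$$X=\bigvee_i a_i,\qquad X_n=\bigvee_i b_{i,n},\qquad X_{n,m}=\bigvee_i c_{i,n,m}.$$

Then $X=\bigvee_nX_n$ and $X_n=\bigvee_mX_{n,m}$ are joins of monotone $\Lambda$-indexed families. Moreover $X_{n,m}\le a_{(n,m)}$. For $f\in\mathcal H_\Phi$ and $r=\mathrm{ran}_fx$, two applications of (b) give

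$$f_*x^*X=\bigvee_{n,m}f_*x^*X_{n,m}\ \le\ \bigvee_{i}f_*x^*a_i=\bigvee_i r^*a_i=r^*X.$$

So $\sigma_X$ is invertible, and $X\in B$.

*A sheaf that separates $X$ from the $a_i$.* For $Z\in B$, let $|Z|\in\mathbb L$ be the support of $g^*Z$. The objects $Z$ with $|Z|$ narrow form a subterminal presheaf $Q$ on $B$. We claim that $Q$ is a $J_B$-sheaf.

By Lemma 2.1(1), it suffices to take $W\in\mathsf T(B)$ with $|Z|$ narrow for all $(Z,w)\in\mathrm{el}\,W$, and to show that $|\alpha W|$ is narrow. By (F3),

$$|\alpha W|=\bigvee_{(Z,w)\in\mathrm{el}\,W}|Z|.$$

This family is monotone, and its index has calibre $\kappa$ by (5.1). Also $g^*(\alpha W)\in A$ by (F3), so it is $\Phi$-compact by Theorem 3.4(1). Lemma 5.4 proves the claim.

The sheaf $Q$ contains every $a_i$. It does not contain $X$, because $|X|=a_I$ is not narrow. Hence $\bigvee_i ya_i\hookrightarrow yX$ is a proper inclusion in $\mathrm{Cl}(B)$. But $p^*$ sends it to the identity of $X$. So $p^*$ is not conservative, and $p$ is not a surjection. ∎

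## 6. The classification

Locality is used only in the following lemma.

**Lemma 6.1.** *Let $\Phi$ be local, let $V\in\Phi^+$, and put $\Lambda=\mathrm{el}\,V$. Then the principal down-sets $\{{\downarrow}n\hookrightarrow\Lambda\}_{n\in\Lambda}$ form a $\Phi$-cover in $\mathbf{Set}$.*

*Proof.* Define a lex functor $M:C\to\mathbf{Set}/\Lambda$ whose fibre over $(c,v)$ is $C(c,-)$. The fibre of $V\star M$ over $(c,v)$ is $V(c)$, so the elements $v$ define a global section of $V\star M$.

Pull the basic cover of $V\star M$ back along this section. The member indexed by $n$ has image ${\downarrow}n$. So the principal down-sets form a $\Phi$-cover of the terminal object of $\mathbf{Set}/\Lambda$.

By locality and Lemma 3.2, every $\Phi$-exact functor out of $\mathbf{Set}$ sends $\{{\downarrow}n\hookrightarrow\Lambda\}$ to an epimorphic family. Now apply Proposition 3.3. ∎

*Proof of Theorem A.* Boundedness is Theorem 3.4(2). We proved (3)$\Rightarrow$(1) in §4, and (1)$\Rightarrow$(2) is (F4). It remains to prove (2)$\Rightarrow$(3).

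By Proposition 3.3, every epimorphism in every topos is a $\Phi$-cover. Let $K$ consist of the cardinals $\mu$ such that the points of the set $\mu$ form a $\Phi$-cover in $\mathbf{Set}$.

If $\mu\in K$, then every $\mu$-indexed epimorphic family $\{X_i\to X\}$ in any topos is a $\Phi$-cover. To see this, transport the cover of $\mu$ to the constant object $\Delta\mu$, pull it back along $\coprod X_i\to\Delta\mu$, and compose with the epimorphism $\coprod X_i\to X$.

We have $1\in K$ and $\rho\notin K$. Let $\kappa$ be the least nonzero cardinal outside $K$. No larger cardinal lies in $K$, since a family can be enlarged by repeating members. Since covers compose, $\kappa$ is $2$ or an infinite regular cardinal. Thus $K$ is an arity, and $\mathcal H_\Phi\subseteq\mathcal H_K$ by Lemma 3.2.

Suppose that every $\mathrm{el}\,V$, for $V\in\Phi^+$, has a cofinal subset with size in $K$. Then every basic cover has an epimorphic subfamily with size in $K$. By Lemma 3.2, $\mathcal H_K\subseteq\mathcal H_\Phi$, and (3) holds.

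Otherwise, choose $V_0\in\Phi^+$ such that $\Lambda=\mathrm{el}\,V_0$ has no cofinal subset with size in $K$. We verify the hypotheses of Theorem 5.1, which then shows that (2) fails.

*Hypothesis (a).* Suppose that a family $\kappa\to\mathrm{el}\,V$ has fewer than $\kappa$ terms in each principal down-set. Pull the cover of Lemma 6.1 back along it. This gives a $\Phi$-cover of $\kappa$ by subsets of size less than $\kappa$. Each nonempty one is $\Phi$-covered by its points, and each empty one factors through any point of $\kappa$. By composition and coarsening, $\kappa\in K$, a contradiction.

*Hypothesis (b).* The preorder $\Lambda$ is nonempty. Otherwise the empty family would be a basic cover of $\varnothing$, so $0\in K$, contrary to the choice of $V_0$. Hence $\Lambda$ has no cofinal subset of size less than $\kappa$. If $\kappa=2$, then $\Lambda$ is directed by (a), so it has no finite cofinal subset either.

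Now let $(u_n)_{n\in\Lambda}$ be a monotone family of subterminals in a topos. Transport the cover of Lemma 6.1 to $\Delta\Lambda$ and pull it back along $\coprod u_n\to\Delta\Lambda$. Composing with the epimorphism $\coprod u_n\to\bigvee u_n$ gives the $\Phi$-cover

$$\Big\{\coprod_{k\le n}u_k\longrightarrow\bigvee_k u_k\Big\}_{n\in\Lambda}.$$

Its $n$-th member factors through $u_n$. So $\{u_n\to\bigvee_k u_k\}$ is a $\Phi$-cover, and the direct images in $\mathcal H_\Phi$ preserve the join. ∎

*Proof of Theorem C.* All three logics are bounded by Theorem 3.4(2).

(1) Theorem A applies, because every epimorphism is the reflexive coequaliser of its kernel pair. We show that the logic is not any $\mathcal H_K$.

The direct image $\mathbf{Set}^2\to\mathbf{Set}$, given by binary product, preserves reflexive coequalisers. It does not preserve the epimorphic pair $(1,0),(0,1)\to(1,1)$. This excludes every $K$ containing $2$.

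The direct image $\prod:\mathbf{Set}^{\mathbb N}\to\mathbf{Set}$ preserves epimorphisms and the initial object. It does not preserve reflexive coequalisers: the reflexive graph on $\mathbb N$ with edges $n\to n+1$ is connected, but its countable power is not. This excludes $K=\{1\}$ and $K=\{0,1\}$.

(2) Filtered colimits commute with pullbacks, so each $V\in\Phi^+$ is the colimit of an $\omega$-chain of representables. Hence $\mathrm{el}\,V$ is directed. Apply Theorem 5.1 with $\kappa=2$ and $\Lambda=\omega$.

(3) Use the weights for finite congruences and for $\omega_1$-chains. Each $\mathrm{el}\,V$ has either a finite cofinal subset or a cofinal $\omega_1$-chain, so it has calibre $\omega$. Apply Theorem 5.1 with $\kappa=\omega$ and $\Lambda=\omega_1$. ∎

## 7. Two further consequences

### A four-element counterexample

For logics not of the form $\mathcal H_\Phi$, conceptual completeness can fail even between two of the finitary logics of [DTY1].

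**Proposition 7.1.** *Let $\mathcal H$ consist of the morphisms whose direct image preserves the initial object and joins of two disjoint subterminals. Then $\mathcal H$ is bounded and has the same doctrine as $\mathcal H_{2\text{-inn}}$, but it is not conceptually complete.*

*Proof.* We have $\mathcal H_{\omega\text{-inn}}\subseteq\mathcal H\subseteq\mathcal H_{2\text{-inn}}$, so $\mathcal H$ is bounded by Theorem 3.4(2).

If $C$ is lex, any two nonzero subterminals of $\widehat C$ have nonzero meet. So $\mathcal H$ contains every member of $\mathcal H_{2\text{-inn}}$ with domain $\widehat C$. By Theorem 3.4(1), every object of $\mathsf T^{\mathcal H}(C)$ is empty or a retract of a representable. Thus $\mathsf T^{\mathcal H}(C)$ consists of the representables and the empty presheaf, exactly as for $\mathcal H_{2\text{-inn}}$.

The Boolean algebra $A=\{0,u,v,1\}$ is therefore an algebra, and $\mathrm{Cl}(A)$ is the topos of presheaves on $\{u,v,1\}$. There $yu\vee yv$ is not representable. It lies in $\mathrm{Syn}(\mathrm{Cl}\,A)$, because both $r^*$ and $f_*x^*$ preserve this disjoint join. ∎

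### Retracts of classifying toposes

A topos $\mathcal X$ is a *coadjoint retract* of $\mathcal Y$ if there are morphisms $e:\mathcal X\to\mathcal Y$ and $r:\mathcal Y\to\mathcal X$ with $e\dashv r$ and invertible unit.

**Theorem 7.2.** *Let $\Phi$ be a set of lex weights. A topos $\mathcal X$ is a coadjoint retract of an $\mathcal H_\Phi$-classifying topos if and only if it is formally in $\mathcal H_\Phi$ and its right Kan extensions along embeddings in $\mathcal H_\Phi$ have invertible counits.*

*Proof.* For $\mathrm{Cl}(A)$, the counit at $a\in A$ is $f^*f_*x^*a\to x^*a$. This is invertible when $f$ is an embedding, and $A$ generates. The stated conditions pass to coadjoint retracts by [DY1, Lemma 1.1.5].

Conversely, take $B\subseteq\mathcal X$ as in Proposition 3.3. By Theorem 3.4(3), each $W\in\mathsf T(B)$ is a $\rho$-small colimit of representables. So $B$ is an algebra, with $\alpha$ computed by colimits in $\mathcal X$. By Lemma 2.1(1), the $J_B$-covers are epimorphic in $\mathcal X$. They include the basic covers with $M$ valued in $B$, since $V\star yM\in\mathsf T(B)$ for $V\in\Phi^+$. The proof of Proposition 3.3 therefore gives an embedding $e:\mathcal X\to\mathrm{Cl}(B)$ in $\mathcal H_\Phi$.

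Let $r=\mathrm{ran}_e\mathrm{id}$, with invertible counit $\epsilon:re\Rightarrow\mathrm{id}$. The maps $\sigma_b:r^*e^*yb=r^*b\to e_*b=yb$ extend by colimits to a 2-cell $\theta:er\Rightarrow\mathrm{id}$. By construction $\theta e=e\epsilon$. Hence

$$\epsilon\circ r\theta e=\epsilon\circ re\epsilon=\epsilon\circ\epsilon re.$$

The universal property of $r$ gives $r\theta=\epsilon r$. So $e\dashv r$, with unit $\epsilon^{-1}$ and counit $\theta$. ∎

Pointwise Kan extensions along embeddings have invertible counits, and coadjoint retracts of classifying toposes are pointwise injective [DY1, §2 and 6.1.3]. So Theorem 7.2 identifies the pointwise injective toposes for every $\mathcal H_\Phi$. In particular it proves the descriptions conjectured in [DY1] for coherent, regular and finitary disjunctive logic.
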